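\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\newcommand{\RR}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\hI}{\widehat{\mathcal I}_n}
\newcommand{\Pn}{\mathbb P_n}
\newcommand{\Fn}{\mathbb F_n}
\newcommand{\Gn}{\mathbb G_n}
\newcommand{\bth}{\bar\theta_n}
\newcommand{\tth}{\tilde\theta_n}
\newcommand{\tg}{\tilde g_n}
\newcommand{\tG}{\tilde G_n}
\newcommand{\LC}{\mathcal{LC}}
\newcommand{\SLC}{\mathcal{SLC}_0}
\newcommand{\M}{\mathcal M}

\title{A short proof of adaptivity in the symmetric\\ log-concave location model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{laha} proved that a truncated one step estimator, built from a log-concave density estimate, is adaptive for the center of a symmetric log-concave density. We give a short and elementary proof of this theorem. All the scores that the estimator is likely to use lie between two deterministic functions, and this single bracket controls every remainder term. No entropy bounds, chaining or uniform integrability arguments are needed. The proof also shows that the Lipschitz assumption on the true score can be dropped, and that a rate in Kolmogorov distance can replace the rate in Hellinger distance.
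\end{abstract}

\section{Introduction}

This paper concerns the estimation of $\theta$ from a sample with density $g(\cdot-\theta)$, where $g$ is unknown, log-concave and symmetric about zero. An estimator is called adaptive if it is asymptotically normal with variance equal to the inverse Fisher information, so that nothing is lost by not knowing $g$. \citet{stein} observed that symmetry should make this possible. Adaptive estimators were then found by \citet{eden}, \citet{beran}, \citet{sacks} and \citet{stone}; see \citet{bickel} for the general theory.

These estimators require tuning. \citet{laha} used log-concave density estimators to remove every tuning parameter except a truncation level, and her main theorem states that the resulting one step estimator is adaptive. \citet{saha} obtained a two-sample counterpart. More recently, \citet{wanggao} constructed a different estimator which attains the optimal finite sample error up to constant factors. Their result does not concern the exact asymptotic variance.

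The only proof of the main theorem of \citet{laha} that we know of is the original one, which rests on seventeen lemmas. It turns a Hellinger rate for the density into an $L_2$ rate for the log-density, and that into an $L_2$ rate for the score. The stochastic remainder is then bounded by bracketing entropy, the drift by a subsequence and uniform integrability argument, and the estimated information by a Glivenko--Cantelli theorem for changing classes. The true score is assumed to be Lipschitz, and the necessity of this assumption is left open.

We replace this chain by two short lemmas. The first is deterministic. It says that if a log-concave distribution function is uniformly close to the true one, then its score is trapped, up to a small constant, between the values of the true score at nearby quantiles. The second bounds the empirical process over the monotone functions in a single bracket, by writing them as integrals of indicators of intervals. After that, the estimated information is handled by Markov's inequality and the drift by the Cauchy--Schwarz inequality. Apart from the classical limit theorems, the only outside tools are symmetrization and Doob's inequality.

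Several ingredients have earlier sources. The linearization of a one step estimator is standard \citep[Sections 5.7 and 25.8]{vdv}. The proof in \citet{laha} already treats the drift through oddness and Fubini's theorem, and bounds the derivative of a concave function by slopes of chords. \citet{walther} turn bounds on interval probabilities into a band for a log-concave density. \citet{lewis} construct a confidence band for a monotone score, and study scores on the quantile scale, as we do. The representation of monotone functions as mixtures of indicators is a familiar device in empirical process theory \citep[Section 2.6]{vdvw}. Our contribution is the choice of a bracket for which these simple devices are enough.

\subsection{Notation and terminology}

Distribution functions are denoted by the capital letters that match their densities. We write $\LC$ for the class of upper semicontinuous log-concave densities on $\RR$, and $\SLC$ for its even members. The \emph{score} of a density $g$ is $s_g=-(\log g)'$ on the open interval $J(G)=\{0<G<1\}$, and zero elsewhere. Here and below, derivatives are taken from the right. If $g\in\LC$, then on $J(G)$ the density $g$ is positive and continuous, and $s_g$ is finite and non-decreasing.

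For a probability measure $P$, we put $Ph=\int h\,dP$ and $\|h\|_{P,2}=(Ph^2)^{1/2}$. The Hellinger distance, given by $H^2(f,g)=\frac12\int(\sqrt f-\sqrt g)^2$, satisfies
\begin{equation}\label{eq:KH}
\|F-G\|_\infty\le \tfrac12\|f-g\|_1\le\sqrt2\,H(f,g).
\end{equation}
Probabilities and expectations of suprema over uncountable sets are understood as outer ones.

\subsection{Problem set up}

The observations $X_1,\dots,X_n$ are independent with common law $P_0$, whose density $f_0=g_0(\cdot-\theta_0)$ belongs to
\[
\mathcal P_0=\{g(\cdot-\theta):\ \theta\in\RR,\ g\in\SLC,\ g\text{ has finite Fisher information}\}.
\]
Let $s_0=s_{g_0}$. Finite Fisher information means that $g_0$ is absolutely continuous on $\RR$, so that $g_0'=-s_0g_0$ almost everywhere, and that $\I=\int s_0^2g_0<\infty$. Note that $\I>0$ and $\|g_0\|_\infty=g_0(0)$. The empirical measure, distribution function and process are $\Pn$, $\Fn$ and $\Gn=\sqrt n(\Pn-P_0)$.

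Section~\ref{sec:os} defines the estimator and states the results, and Section~\ref{sec:disc} comments on their scope. Complete proofs are in the appendix.

\section{One step estimator}\label{sec:os}

Take a preliminary estimator $\bth$ of $\theta_0$, an even density estimator $\tg=e^{\tilde\psi_n}$ of $g_0$, and a deterministic truncation level $\eta_n\in(0,1/2)$. With $\xi_n=\tG^{-1}(1-\eta_n)$, the truncated one step estimator of \citet{laha} is
\begin{equation}\label{eq:def}
\tth=\bth-\frac1{\hI}\int_{|x-\bth|\le\xi_n}\tilde\psi_n'(x-\bth)\,d\Fn(x),
\qquad
\hI=\int_{|x-\bth|\le\xi_n}\tilde\psi_n'(x-\bth)^2\,d\Fn(x).
\end{equation}
Its value when $\hI=0$ is immaterial. Both $\bth$ and $\tg$ may depend on the whole sample in an arbitrary way.

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $f_0\in\mathcal P_0$, let $\bth-\theta_0=O_p(n^{-1/2})$, and let $\tg\in\SLC$ satisfy
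\[
\|\tG-G_0\|_\infty=O_p(n^{-p})\quad\text{for some }p\in(0,1/2].
\]
If $\eta_n\to0$ and $\liminf_n n^{2p/5}\eta_n>0$, then $\hI\to_p\I$ and
\[
\sqrt n(\tth-\theta_0)=\frac1{\I\sqrt n}\sum_{i=1}^n s_0(X_i-\theta_0)+o_p(1)\ \to_d\ N(0,\I^{-1}).
\]
\end{theorem}

This contains Theorem~1 of \citet{laha}. That theorem assumes $H(\tg,g_0)=O_p(n^{-p})$ with $p\in(0,1/2]$ (her Condition~2), which gives our hypothesis by \eqref{eq:KH}. Its truncation levels $\eta_n=Cn^{-2p'/5}$, with $C>0$ and $p'\in(0,p]$, are all allowed here. It also assumes the consistency of $\tg$, $\tilde\psi_n$ and $\tilde\psi_n'$ (her Condition~1) and a Lipschitz score, neither of which we use. Thus Theorem~\ref{thm:main} also covers scores with jumps, and scores that blow up at the ends of a compact support. The symmetrized beta densities in her simulations are of the second kind.

The idea of the proof is as follows. The Kolmogorov error is of order $\eta_n^{5/2}$, so intervals of probability about $\eta_n$ have their mass estimated with relative error $\eta_n^{3/2}$. Dividing once more by $\eta_n$, the slopes of suitable chords of the log-density have error $\eta_n^{1/2}$. This yields a bracket for the truncated score whose $L_1(P_0)$ width is $O(\eta_n^{1/2})$. Its height is $o(\eta_n^{-1/2})$, because $s_0$ is monotone and square integrable. The product of height and width therefore tends to zero, and this is all that the remainder terms require.

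\citet{laha} has a second adaptivity theorem, for a density estimator that need not be log-concave. Let $\hat f_n$ be the log-concave maximum likelihood estimator (MLE) of $f_0$, and let $\hat\lambda_n^2$ be the sample variance minus the variance of $\hat f_n$. The smoothed MLE $\hat f_n^{sm}$ is the convolution of $\hat f_n$ with $N(0,\hat\lambda_n^2)$ \citep{dr,chen}. Her estimator is the even part of $\hat f_n^{sm}(\bth+\cdot)$. A short supplement to our proof covers this case too, again without a Lipschitz score.

\begin{theorem}\label{thm:mix}
Theorem~\ref{thm:main} remains true if its hypotheses on $\tg$ are replaced by the following: $\tg(x)=\{g_n(x)+g_n(-x)\}/2$, where $g_n\in\LC$ and $\|G_n-G_0\|_\infty=O_p(n^{-p})$ for some $p\in(0,1/2]$. The choice $g_n=\hat f_n^{sm}(\bth+\cdot)$ satisfies this with $p=1/5$.
\end{theorem}

\section{Discussion}\label{sec:disc}

The truncated one step estimator is adaptive on all of $\mathcal P_0$, and the reason is the monotonicity of the scores rather than their smoothness. Since $\hI$ is consistent, the Wald confidence intervals centered at $\tth$ are asymptotically valid on all of $\mathcal P_0$ as well. Our argument does need truncation, because a bound in Kolmogorov distance says nothing about the score in the extreme tails. It does not settle the conjecture of \citet{laha} that the untruncated estimator is adaptive.

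\appendix
\section*{Appendix}

Appendix~\ref{app:main} proves Theorem~\ref{thm:main} and then its two key lemmas. Appendix~\ref{app:mix} proves Theorem~\ref{thm:mix}, and is not needed for Theorem~\ref{thm:main}. The standard results that we quote are stated in Appendix~\ref{app:facts}.

Subtracting $\theta_0$ from the $X_i$, $\bth$ and $\tth$ leaves \eqref{eq:def} intact. So we take $\theta_0=0$, and $P_0$ has density $g_0$. The \emph{truncated score} of a density $g$ is
\[
h_g=s_g\,1\{\eta_n\le G\le1-\eta_n\},
\]
with the dependence on $n$ suppressed. For functions $\ell\le u$, let $\M(\ell,u)$ be the class of functions $h$ with $\ell\le h\le u$ that are non-decreasing on some interval and vanish outside it. The interval may depend on $h$.

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

We use two lemmas, both proved in Appendix~\ref{app:lemmas}.

\begin{lemma}\label{lem:bracket}
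Let $K>0$ and $\eta_n\to0$. For all large $n$ there are deterministic numbers $M_n$ and Borel functions $-M_n\le\ell_n\le u_n\le M_n$ such that
\[
M_n=o(\eta_n^{-1/2}),\qquad P_0(u_n-\ell_n)=O(\eta_n^{1/2}),
\]
and $h_g\in\M(\ell_n,u_n)$ for every $g\in\LC$ with $\|G-G_0\|_\infty\le K\eta_n^{5/2}$.
\end{lemma}

\begin{lemma}\label{lem:ep}
If $-M\le\ell\le u\le M$ are Borel functions, then
\[
E\sup_{h_1,h_2\in\M(\ell,u)}|\Gn(h_1-h_2)|\le16\sqrt{2M\,P_0(u-\ell)}.
\]
\end{lemma}

Let $\tilde h_t=h_{\tg}(\cdot-t)$, which is the truncated score of $\tg(\cdot-t)$. Since $\{\eta_n\le\tG\le1-\eta_n\}=[-\xi_n,\xi_n]$, definition \eqref{eq:def} reads
\begin{equation}\label{eq:ratio}
\tth=\bth+\Pn\tilde h_{\bth}\big/\hI,\qquad \hI=\Pn\tilde h_{\bth}^2.
\end{equation}
We measure errors in the random seminorm
\[
N_n(h)=\|h\|_{P_0,2}+\|h\|_{\Pn,2}+|\Gn h|.
\]

\subsubsection*{First step: the estimated score is close to the true score}

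Fix $K$, and take $M_n,\ell_n,u_n$ from Lemma~\ref{lem:bracket}, so that $M_nP_0(u_n-\ell_n)\to0$. The class $\M(\ell_n,u_n)$ contains $h_{g_0}$, so each of its members satisfies $|h-h_{g_0}|\le u_n-\ell_n$. Moreover,
\[
E\,\Pn(u_n-\ell_n)^2=P_0(u_n-\ell_n)^2\le2M_nP_0(u_n-\ell_n)\to0.
\]
Together with Lemma~\ref{lem:ep}, this gives $E\sup_{h\in\M(\ell_n,u_n)}N_n(h-h_{g_0})\to0$. Next, $h_{g_0}-s_0$ is deterministic, so $EN_n(h_{g_0}-s_0)\le3\|h_{g_0}-s_0\|_{P_0,2}$, which tends to zero by dominated convergence. By Markov's inequality,
\begin{equation}\label{eq:unif}
\sup_{h\in\M(\ell_n,u_n)}N_n(h-s_0)\to_p0.
\end{equation}

Since $p\le1/2$, the hypotheses give
\begin{equation}\label{eq:shift}
\sup_{|t|\le|\bth|}\|\tG(\cdot-t)-G_0\|_\infty\le\|\tG-G_0\|_\infty+g_0(0)|\bth|=O_p(n^{-p})=O_p(\eta_n^{5/2}).
\end{equation}
Given $\gamma>0$, we can therefore choose $K$ so that, for all large $n$, with probability at least $1-\gamma$, every $\tilde h_t$ with $|t|\le|\bth|$ lies in $\M(\ell_n,u_n)$. As $\gamma$ is arbitrary, \eqref{eq:unif} yields
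\begin{equation}\label{eq:Delta}
\Delta_n:=\sup_{|t|\le|\bth|}N_n(\tilde h_t-s_0)\to_p0.
\end{equation}

\subsubsection*{Second step: the drift}

The function $\tilde h_0$ is bounded and almost everywhere odd, so $\int\tilde h_0g_0=0$. By the absolute continuity of $g_0$ and Fubini's theorem,
\begin{align*}
P_0\tilde h_{\bth}&=\int\tilde h_0(x)\{g_0(x+\bth)-g_0(x)\}\,dx\\
&=\int_0^{\bth}\!\!\int\tilde h_0(x)g_0'(x+t)\,dx\,dt
=-\int_0^{\bth}P_0(\tilde h_ts_0)\,dt.
\end{align*}
The Cauchy--Schwarz inequality gives $|P_0(\tilde h_ts_0)-\I|\le\Delta_n\sqrt\I$ for $|t|\le|\bth|$. Because $\sqrt n\,\bth=O_p(1)$, it follows that
\begin{equation}\label{eq:drift}
\sqrt n\,P_0\tilde h_{\bth}=-\sqrt n\,\bth\,\I+o_p(1).
\end{equation}

\subsubsection*{Third step: asymptotic normality}

We have $|\hI^{1/2}-\|s_0\|_{\Pn,2}|\le\Delta_n$, so $\hI\to_p\I$ by the law of large numbers. Also $|\Gn\tilde h_{\bth}-\Gn s_0|\le\Delta_n$. Inserting $\sqrt n\,\Pn=\Gn+\sqrt n\,P_0$ and \eqref{eq:drift} in \eqref{eq:ratio}, we get
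\[
\sqrt n\,\tth=\sqrt n\,\bth\Big(1-\frac{\I}{\hI}\Big)+\frac{\Gn s_0+o_p(1)}{\hI}=\frac{\Gn s_0}{\I}+o_p(1).
\]
Since $P_0s_0=0$ and $P_0s_0^2=\I$, the central limit theorem completes the proof.\qed

\subsection{Proof of key lemmas for Theorem~\ref{thm:main}}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:bracket}]
Let $Q=G_0^{-1}$ and $\sigma=s_0\circ Q$. The function $\sigma$ is non-decreasing on $(0,1)$, non-positive on $(0,1/2)$ and non-negative on $(1/2,1)$, and $\int_0^1\sigma^2=\I$. Put
\[
\epsilon=K\eta_n^{5/2},\qquad \rho=\frac{\eta_n}5,\qquad \tau=\frac{8g_0(0)\epsilon}{\rho^2},\qquad M_n=\max\{|\sigma(\rho)|,|\sigma(1-\rho)|\}+\tau.
\]
Then $\tau=O(\eta_n^{1/2})$. Also $\rho\,\sigma(\rho)^2\le\int_0^\rho\sigma^2\to0$, and likewise at $1-\rho$, so $M_n=o(\eta_n^{-1/2})$. Let $n$ be so large that $\epsilon\le\rho/4$ and $\rho<1/12$.

Take $g\in\LC$ with $\|G-G_0\|_\infty\le\epsilon$. The interval $W=\{\eta_n\le G\le1-\eta_n\}$ satisfies
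\begin{equation}\label{eq:window}
\{6\rho\le G_0\le1-6\rho\}\subset W\subset\{4\rho\le G_0\le1-4\rho\}.
\end{equation}
We claim that
\begin{equation}\label{eq:sandwich}
\sigma(v-3\rho)-\tau\le s_g(Q(v))\le\sigma(v+3\rho)+\tau\qquad\text{for }4\rho\le v\le1-4\rho.
\end{equation}

On $[Q(\rho),Q(1-\rho)]$ we have $0<G<1$, so $g$ and $g_0$ are positive and continuous there. A subinterval with $g_0$-mass $\rho$ has $g$-mass within $2\epsilon$ of $\rho$. By Cauchy's mean value theorem, it contains a point at which $|g/g_0-1|\le2\epsilon/\rho\le1/2$, and hence $|\log g-\log g_0|\le4\epsilon/\rho$. Choose such points
\[
y\in[Q(v),Q(v+\rho)]\quad\text{and}\quad z\in[Q(v+2\rho),Q(v+3\rho)].
\]
The interval $[y,z]$ has $g_0$-mass at least $\rho$, so $z-y\ge\rho/g_0(0)$. By the concavity of $\log g$ and $\log g_0$,
\[
s_g(Q(v))\le\frac{\log g(y)-\log g(z)}{z-y}\le\frac{\log g_0(y)-\log g_0(z)}{z-y}+\tau\le\sigma(v+3\rho)+\tau.
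\]
The lower bound in \eqref{eq:sandwich} follows in the same way, with $y\in[Q(v-3\rho),Q(v-2\rho)]$ and $z\in[Q(v-\rho),Q(v)]$.

Now define
\[
\ell_n=\sigma(G_0-3\rho)-\tau,\qquad u_n=\sigma(G_0+3\rho)+\tau\qquad\text{on }\{6\rho\le G_0\le1-6\rho\},
\]
and $\ell_n=-M_n$, $u_n=M_n$ elsewhere. By \eqref{eq:window} and \eqref{eq:sandwich}, $h_g=s_g1_W$ belongs to $\M(\ell_n,u_n)$. Finally, the integrals of the two shifts of $\sigma$ cancel except near the endpoints:
\[
P_0(u_n-\ell_n)\le24\rho M_n+2\tau+\int_{1-9\rho}^{1-3\rho}\sigma-\int_{3\rho}^{9\rho}\sigma\le36\rho M_n+2\tau=O(\eta_n^{1/2}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ep}]
For a Borel set $B$, let $\Omega_n(B)=\sup_A|\Gn1_{A\cap B}|$, where $A$ ranges over intervals. As $P_0$ has no atoms, intervals with rational endpoints give the same supremum, which settles measurability. We first show that
\begin{equation}\label{eq:local}
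E\,\Omega_n(B)\le8\sqrt{P_0(B)}.
\end{equation}
Attach independent random signs $\varepsilon_i$ to the observations, and list the $m$ observations in $B$ in increasing order. Each sum $\sum_i\varepsilon_i1_{A\cap B}(X_i)$ is a difference of two partial sums of the $m$ listed signs. Facts~\ref{fact:sym} and~\ref{fact:doob} therefore give $E\,\Omega_n(B)\le8n^{-1/2}E\sqrt m$. This proves \eqref{eq:local}, because $Em=nP_0(B)$.

If $h\in\M(\ell,u)$, then $\{h>t\}$ is an interval for $t\ge0$, and $\{h\le t\}$ is an interval for $t<0$; either may be empty. So in the identity
\[
h_1-h_2=\int_{-M}^M\big(1\{h_1>t\}-1\{h_2>t\}\big)\,dt,
\]
the integrand is a difference of the indicators of two intervals. It also vanishes outside the set $B_t=\{\ell\le t<u\}$, which does not depend on $h_1$ or $h_2$. Hence
\[
\sup_{h_1,h_2\in\M(\ell,u)}|\Gn(h_1-h_2)|\le2\int_{-M}^M\Omega_n(B_t)\,dt.
\]
By \eqref{eq:local} and the Cauchy--Schwarz inequality, the right side has expectation at most
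\[
16\int_{-M}^M\sqrt{P_0(B_t)}\,dt\le16\Big(2M\int_{-M}^MP_0(B_t)\,dt\Big)^{1/2}=16\sqrt{2M\,P_0(u-\ell)}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:mix}}\label{app:mix}

\subsubsection*{First step: the score of a mixture is almost monotone}

Fix $K$, and keep the notation of the proof of Lemma~\ref{lem:bracket}. Let $g=(g_1+g_2)/2$, where $g_i\in\LC$ and $\|G_i-G_0\|_\infty\le\epsilon$ for $i=1,2$. All bounds below are uniform over such pairs. The compact interval $W=\{\eta_n\le G\le1-\eta_n\}$ satisfies \eqref{eq:window}, and each $s_{g_i}$ satisfies \eqref{eq:sandwich}. On $[Q(\rho),Q(1-\rho)]$, put $D=\frac12\log(g_1/g_2)$. Then $g=\sqrt{g_1g_2}\cosh D$ there, so
\begin{equation}\label{eq:split}
h_g=\tfrac12(s_{g_1}+s_{g_2})1_W-r,\qquad r=D'\tanh(D)\,1_W.
\end{equation}
The first term lies in $\M(\ell_n,u_n)$. We show that the total variation $V(r)$ tends to zero.

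Let $d=\sup_W|D|$. On $W$, the function $D'=(s_{g_2}-s_{g_1})/2$ is bounded by $M_n$ and has variation at most $2M_n$. Integration by parts thus gives $\int_W(D')^2\le4dM_n$. Counting the jumps at the two ends of $W$ and using the product rule inside $W$, we obtain
\[
V(r)\le2dM_n+2dM_n+\int_W(D')^2\le8dM_n.
\]
It is therefore enough to show that $d=O(\eta_n^{1/2})$.

Let $x\in W$ and $A=[x,Q(G_0(x)+\eta_n^2)]$, with $n$ so large that $\eta_n^2\le\rho$. Then $\int_Ag_i=\eta_n^2\{1+O(\eta_n^{1/2})\}$, so Cauchy's mean value theorem gives $y\in A$ with $D(y)=O(\eta_n^{1/2})$. Next, concavity gives $g_i(z+t)\le g_i(z)\exp\{-t\,s_{g_i}(z)\}$ for $z\in A$ and $t\in\RR$. Integrating over the half-line where $t\,s_{g_i}(z)>0$ shows that
\[
|s_{g_i}|\le\frac{g_i}{\min(G_i,1-G_i)}\le\frac{g_i}\rho\quad\text{on }A.
\]
Hence $|D(x)-D(y)|\le(2\rho)^{-1}\int_A(g_1+g_2)=O(\eta_n)$, and $d=O(\eta_n^{1/2})$ follows.

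\subsubsection*{Second step: reduction to the proof of Theorem~\ref{thm:main}}

Since $\|r\|_\infty\le V(r)$, Fact~\ref{fact:bv} gives $N_n(r)\le V(r)(2+\sqrt n\|\Fn-F_0\|_\infty)\to_p0$, uniformly over the pairs $(g_1,g_2)$. By \eqref{eq:split} and \eqref{eq:unif}, $N_n(h_g-s_0)\to_p0$ uniformly as well. The bound \eqref{eq:shift} holds for each of the two components $g_n$ and $g_n(-\,\cdot)$ of $\tg$, so \eqref{eq:Delta} follows as before. The second and third steps of Appendix~\ref{app:main} use nothing about $\tg$ except \eqref{eq:Delta} and the fact that $\tilde h_0$ is bounded and almost everywhere odd. They apply without change.

\subsubsection*{Third step: the smoothed MLE}

The density $g_n=\hat f_n^{sm}(\bth+\cdot)$ is log-concave, being a convolution of log-concave densities. We bound $\hat\lambda_n$ by the moment argument of \citet{laha}. For $k=1,2$, the Cauchy--Schwarz inequality and Fact~\ref{fact:mle} give
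\[
\Big|\int x^k(\hat f_n-f_0)\Big|\le2H(\hat f_n,f_0)\Big(\int x^{2k}(\hat f_n+f_0)\Big)^{1/2}=O_p(n^{-2/5}).
\]
The sample variance is $\sqrt n$-consistent, since $f_0$ has all moments. Thus $\hat\lambda_n^2=O_p(n^{-2/5})$. Because $G_0$ is Lipschitz with constant $g_0(0)$, \eqref{eq:KH} now gives
\[
\|G_n-G_0\|_\infty\le\sqrt2\,H(\hat f_n,f_0)+g_0(0)(\hat\lambda_n+|\bth|)=O_p(n^{-1/5}),
\]
as required.\qed

\section{Technical facts}\label{app:facts}

Theorem~\ref{thm:main} uses only the first two facts. In both, $\varepsilon_1,\varepsilon_2,\dots$ are independent uniform random signs, independent of the data.

\begin{fact}[Symmetrization; Lemma 2.3.1 of \citealp{vdvw}]\label{fact:sym}
For a countable, uniformly bounded class $\mathcal F$ of measurable functions,
\[
E\sup_{f\in\mathcal F}|\Gn f|\le\frac2{\sqrt n}\,E\sup_{f\in\mathcal F}\Big|\sum_{i=1}^n\varepsilon_if(X_i)\Big|.
\]
\end{fact}

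\begin{fact}[Doob's $L_2$ inequality]\label{fact:doob}
For every $m\ge1$, $E\max_{k\le m}(\varepsilon_1+\dots+\varepsilon_k)^2\le4m$.
\end{fact}

\begin{fact}[Integration by parts and Kolmogorov's theorem]\label{fact:bv}
If $r$ has finite total variation $V(r)$ on $\RR$, then $|\Gn r|\le V(r)\sqrt n\|\Fn-F_0\|_\infty$. Moreover, $\sqrt n\|\Fn-F_0\|_\infty=O_p(1)$.
\end{fact}

\begin{fact}[Theorem 3.2 of \citealp{doss}; Theorem 4 of \citealp{cule}]\label{fact:mle}
If $f_0\in\LC$, then $H(\hat f_n,f_0)=O_p(n^{-2/5})$, and $\int e^{a|x|}|\hat f_n(x)-f_0(x)|\,dx\to0$ almost surely for some $a>0$.
\end{fact}

\end{document}
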